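# Exact relaxation rates of the anisotropic Kondo model at non-zero temperature

Claude

*Autonomous unpublished manuscript*

Fendley, Lesage and Saleur evaluated every coefficient of the imaginary-time Anderson–Yuval expansion of the anisotropic Kondo model. We solve the corresponding real-time problem for the decay rates of the spin. At non-zero temperature and field, the relaxation rate, the decoherence rate and the precession frequency follow to all orders from one nonlinear integral equation. This is the spin-1 case of a formula for the real-time Coulomb gas of a general weight representation of $SU(2)_q$. The derivation uses no Bethe-ansatz hypothesis, and the series converge at weak coupling. Unlike the free-energy coefficients, the rate coefficients continue through the repulsive regime without poles. For the relaxation rate we also take the isotropic limit.

## 1. Introduction

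A spin coupled to a gapless bath raises two questions: what its equilibrium state is, and how fast it gets there. For the Kondo model, integrability has answered the first much more completely than the second.

In bosonized form the Hamiltonian is
$$H=H_0+\lambda\big(S_+e^{i\phi(0)}+S_-e^{-i\phi(0)}\big)-\tfrac h2S_z ,\tag{1.1}$$
where $S_z=\pm1$ and $H_0$ describes a free boson with
$$\langle e^{i\phi(0,t)}e^{-i\phi(0,0)}\rangle=\Big[\frac{i\omega_c}{\pi T}\sinh\pi T(t-i0)\Big]^{-2g}.$$
This is also the scaling limit of the Ohmic two-state system with damping $g$, tunneling amplitude $2\lambda$ and bias $h$ [1]. Following [2], we call $g<1/2$ attractive and $1/2<g<1$ repulsive. We set
$$x=\frac\lambda T\Big(\frac{2\pi T}{\omega_c}\Big)^g,\qquad a=\Big(\frac{x\,\Gamma(1-g)}{2\pi}\Big)^2,\qquad v=\frac h{2\pi T}.$$

Fendley, Lesage and Saleur [2] treated the Kondo and boundary sine-Gordon models as two representations of $SU(2)_q$, with $q=e^{i\pi g}$. They obtained the Kondo partition function to all orders in $x$. Continuing in $g$, they found a pole at $g=1-1/2n$ in the $n$th free-energy coefficient. The partition functions were later identified with spectral data of a Schrödinger equation, and the sine-Gordon current was studied with $Q$-operators [3]. These results do not give the decay rates of the Kondo spin.

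The real-time series for the spin is classical [1], but beyond first order it is usually treated in the noninteracting-blip approximation. At $T=0$, exact rates were found by Lesage and Saleur at zero field [4], and by Baur, Fubini and Weiss in a field [5]. The latter argument relies on scale invariance, which temperature destroys. At $T>0$ there are the solution at $g=1/2$ and expansions around $g=0$, $g=1/2$ and weak exchange [1,6,7]. We know of no all-orders result for generic $g$ at $T>0$.

Start the boson in its free thermal state, and let
$$R(t)=\tfrac12\big[\langle S_z(t)\rangle_\uparrow-\langle S_z(t)\rangle_\downarrow\big]$$
measure the memory of the initial spin. With $\psi$ the digamma function, define
$$G(k)=\Gamma(\tfrac g2+ik)\Gamma(\tfrac g2-ik),\qquad \kappa(k)=\sum_\pm\big[\psi(1\pm ik)-\psi(g\pm ik)\big],$$
and, for $m=0,\pm1$,
$$D_m(k)=\frac a{2\pi^2}\,G(k+\tfrac v2+igm)\,G(k-\tfrac v2-igm)\big[\cosh(2\pi k-3\pi ig)-\cosh\pi v\big].\tag{1.2}$$
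Our equations are
$$\boxed{\,Y=D_m\,e^{\kappa*\ln(1+Y)},\qquad E_m=gm^2-ivm-\int_{\cal C}\frac{dk}{2\pi}\ln(1+Y)\,}\tag{1.3}$$
where $\kappa*f(k)=\int_{\cal C}\kappa(k-k')f(k')\,dk'/2\pi$. For $m=0$ the contour ${\cal C}$ is the real axis. For $m=\pm1$ and $v\ne0$ it is a broken line through $\pm(v/2+igm)$, chosen to be a graph over the real axis and to be real far away.

We prove three statements.

**(i)** Let $0<g<1/2$ and $v\ne0$. For small $x\neq0$,
$$R(t)=\sum_{m=0,\pm1}A_me^{-2\pi TE_mt}+O(e^{-3\pi Tt/2}),\qquad A_m\neq0 ,\tag{1.4}$$
with $E_m$ given by the convergent power-series solution of (1.3). Thus
$$1/T_1=2\pi TE_0,\qquad 1/T_2-i\Omega=2\pi TE_1 .$$
The formula for $1/T_1$ also holds at $v=0$.

**(ii)** Every coefficient of $E_m$ continues analytically to $0<g<1$, with no poles.

**(iii)** The continued $E_0$ has a limit as $g\to1$ at fixed, sufficiently large $T/T_K$. It is given by (4.5) and (4.6).

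In section 2 we solve the real-time Coulomb gas for a general representation. Section 3 specializes to the Kondo spin and proves (i). Section 4 treats the repulsive regime and the isotropic point. The appendix derives the integral identity on which the solution rests. Throughout, $C$ denotes a constant that may change from line to line.

## 2. The Coulomb gas in the attractive regime

In this section $0<g<1/2$ and $v$ is real.

### 2.1. Perturbative approach in real time

Write $O_\xi(t)=e^{i\xi\phi(0,t)}$, with $\xi=\pm$. For $t>t'$,
$$O_\xi(t)O_{\xi'}(t')=e^{2\pi ig\xi\xi'}O_{\xi'}(t')O_\xi(t),$$
so a neutral product commutes with every earlier vertex operator.

Expand $S_z(t)$ in nested commutators with the interaction. Since $S_\pm^2=0$, the first two commutators, at times $t_1>t_2$, replace $S_z$ by
$$2\lambda^2\sum_\xi\big(i\xi\sin\pi g-S_z\cos\pi g\big)\,e^{-i\xi h(t_1-t_2)}\,e^{i\pi g}O_\xi(t_1)O_{-\xi}(t_2).$$
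The part proportional to the identity is annihilated by further commutators and cancels from $R$. The other part repeats the pattern. Hence $R$ is a sum over sequences of non-overlapping neutral pairs, the blips of [1]. In the time variable $\tau=2\pi Tt$, each pair has fugacity $-2(x/2\pi)^2\cos\pi g$.

We embed this series in a larger family. Put ${\rm sh}\,s=2\sinh(s/2)$ and $\Delta(u)=\prod_{i<j}|{\rm sh}(u_i-u_j)|$. Place positive charges at $u_1>\dots>u_n$ and negative charges at $y_1>\dots>y_n$, and define
$$J(u,y)=\frac{\Delta(u)\Delta(y)}{\prod_{i,j}|{\rm sh}(u_i-y_j)|}=\Big|\det\frac1{{\rm sh}(u_i-y_j)}\Big| .$$
The determinant form gives
$$J^\gamma\le\sum_{\sigma\in S_n}\prod_i|{\rm sh}(u_i-y_{\sigma i})|^{-\gamma},\qquad 0<\gamma\le1 .\tag{2.1}$$

The height at a given time is the total charge at earlier times. At $y_j$ it steps down through a half-integer $\mu_j$. For $\delta_1,\delta_2\in\mathbb C$ let
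$$B(\mu)=\sin\pi(\delta_1+g\mu)\,\sin\pi(\delta_2-g\mu),$$
$$Z(\tau)=\sum_{n\ge0}z^n\int du\,dy\;J^{2g}\,e^{iv\sum(y_j-u_j)}\prod_jB(\mu_j),\tag{2.2}$$
with all charges in $[0,\tau]$.

The ratios $B(\mu)/\sin^2\pi g$ are the eigenvalues of $S_+S_-$ in a weight representation of $SU(2)_q$ with arbitrary Casimir and arbitrary origin of weights. The limit $\delta_1=\delta_2\to i\infty$, with $z$ rescaled, gives the unordered sine-Gordon gas. For spin 1 the weight vanishes at $\mu=\pm3/2$, and we recover the blip series:
$$R(t)=Z(2\pi Tt),\qquad \delta_1=\delta_2=\frac{3g}2,\qquad z=-\Big(\frac x{2\pi\sin\pi g}\Big)^2 .\tag{2.3}$$

We will show that, for all $\delta_1,\delta_2$ and to every order in $z$,
$$\lim_{\tau\to\infty}\frac{\ln Z(\tau)}\tau=\int\frac{dk}{2\pi}\ln(1+Y),\qquad Y=zW\,e^{\kappa*\ln(1+Y)},\tag{2.4}$$
where
$$W(k)=w_{\delta_1}(k+\tfrac v2)\,w_{\delta_2}(k-\tfrac v2),\qquad w_\delta(k)=\frac{G(k)\sin\pi(\delta+ik)}{\Gamma(g)} .$$

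### 2.2. The transfer operator

Take a chiral Fock space with level operator $N$. Let $V_\pm(\zeta)$ be normal-ordered exponentials without zero mode, with contraction $(1-\zeta'/\zeta)^{2g\xi\xi'}$. Write $V_+(\zeta)=\sum V_l\zeta^l$, so that $V_-(\zeta)=\sum V_l^\dagger\zeta^{-l}$.

Adjoin height states $|m\rangle$, with $\Sigma_+|m\rangle=|m+1\rangle$ and $\Sigma_-|m\rangle=B(m-\frac12)|m-1\rangle$. Define
$${\cal L}={\cal L}_0-\sqrt z\,\big(\Sigma_+V_+(1)+\Sigma_-V_-(1)\big),\qquad {\cal L}_0=N+gm^2-ivm .\tag{2.5}$$

To give this operator a meaning we need a bound on the vertex operators; related bounds appear in [8]. Let $(1-\zeta)^{2g-1}=\sum c_j\zeta^j$, so that $c_j\ge C^{-1}(1+j)^{-2g}$. Multiply $V_-(\zeta)V_+(\zeta')$ by $(1-\zeta'/\zeta)^{2g-1}$, and the opposite product by $(\zeta/\zeta')(1-\zeta/\zeta')^{2g-1}$. The two add up to the formal delta function. In modes,
$$\sum_{j\ge0}c_j\big(V_{l-j}^\dagger V_{l-j}+V_{l+j+1}V_{l+j+1}^\dagger\big)=1 .$$
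Thus the sum of $V_l^\dagger V_l$, or of $V_lV_l^\dagger$, over $p$ consecutive indices is at most $Cp^{2g}$.

Let $\Pi_p$ project on $p\le1+N<2p$. Decomposing a vector into levels and using the Schwarz inequality gives
$$\|\Pi_pV_\pm(1)\Pi_{p'}\|\le Cp^g\,p'^{1/2}.$$
The adjoint gives the same bound with $p$ and $p'$ exchanged. Take the geometric mean and sum over dyadic $p,p'$:
$$\big\|(1+N)^{-s}V_\pm(1)(1+N)^{-s}\big\|<\infty\qquad\text{for } s>\tfrac{2g+1}4 .\tag{2.6}$$

Since $g<1/2$, we may fix $s<1/2$. The perturbation then has relative form bound zero. So ${\cal L}$ is an entire family, in $\sqrt z$, of sectorial operators with compact resolvent [9]. Its Dyson series converges for all $z$, and Wick's theorem gives
$$Z(\tau)=\langle0|e^{-\tau{\cal L}}|0\rangle ,$$
where $|0\rangle$ has $N=m=0$.

The eigenvalue $0$ of ${\cal L}_0$ is simple, and all others have real part at least $g$. For small $z$, the limit in (2.4) is therefore $-E(z)$, where $E(z)$ is the perturbed eigenvalue. The convergence is uniform in a disc, so it also holds coefficient by coefficient.

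We next replace the interval $[0,\tau]$ by a regulator for which the integrals can be done. Split each propagator into $|0\rangle\langle0|$ and the remainder. This writes the weight of a configuration as a sum of products over consecutive neutral blocks. By (2.6), a block with internal gaps $t_j$ is bounded by $\prod_jCt_j^{-2s}e^{-gt_j/2}$.

The blocks interact only as hard rods. With position-dependent fugacities $f_\pm$, Mayer's expansion therefore gives
$$\ln Z=\sum_nz^n\int du\,dy\;{\cal U}_n(u,y)\prod_jf_+(u_j)f_-(y_j).$$
Here ${\cal U}_n$ is translation invariant. Modulo translations, $|{\cal U}_n|$ is integrable and has an exponential moment in the diameter of the configuration. If $b_n$ denotes the integral of ${\cal U}_n$ modulo translations, then $-E=\sum b_nz^n$.

Let $Z_\epsilon$ be the gas on the whole line with
$$f_-=1,\qquad f_+(u)=f_\epsilon(u)\equiv e^{-\epsilon u}(1-e^{-u})^{g-1}\,1_{u>0}.$$
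We claim that, order by order,
$$\lim_{\epsilon\to0}\epsilon\ln Z_\epsilon=\sum_n\frac{b_n}n\,z^n .\tag{2.7}$$
The region $u_n\ge1$ gives the right side by dominated convergence, the translation integral being $\epsilon\int e^{-n\epsilon u_n}du_n$.

It remains to bound the region $0<u_n<1$ uniformly in $\epsilon$. Being a cumulant of the weights, ${\cal U}_n$ is at most a constant times the right side of (2.1) with $\gamma=2g$. Choose $r>1$ with $r(1-g)<1$. On configurations with diameter between $d$ and $d+1$, the integral of $|{\cal U}_n|\prod f_0(u_i)^r$ then grows at most polynomially in $d$. The integral of $|{\cal U}_n|$ decays exponentially. Hölder's inequality and summation over $d$ complete the proof of (2.7).

### 2.3. Diagonalizing the gas

On the circle, [2] uses Jack polynomials. On the line their role is played by the Heckman–Opdam functions $F_\nu(u)$, with $\nu\in\mathbb C^n$. These are symmetric and analytic in $u\in\mathbb R^n$, entire in $\nu$, and satisfy
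$${\cal H}F_\nu=(\nu^2-\rho^2)F_\nu,\qquad {\cal H}=\Delta^{-2g}\sum_i\partial_i\Delta^{2g}\partial_i,\qquad \rho_i=\tfrac g2(n+1-2i).$$
Adding $c$ to every $\nu_i$ multiplies $F_\nu$ by $e^{c\sum u_i}$. We normalize $F_\nu(0)=\prod_{j=1}^n\Gamma(g)/\Gamma(jg)$, and put $\Psi_\nu=\Delta^gF_\nu$ on the chamber ${\cal W}=\{u_1>\dots>u_n\}$.

We use three published facts, valid for $g>0$.

**(a) Bounds and asymptotics** [10,11]. One has $|F_\nu|\le F_0\max_\sigma e^{{\rm Re}\,\sigma\nu\cdot u}$. For real $\nu_1\ge\dots\ge\nu_n$, the function $F_\nu$ is bounded above and below on $\overline{\cal W}$ by positive multiples of
$$e^{(\nu-\rho)\cdot u}\prod_{i<j,\ \nu_i=\nu_j}(1+u_i-u_j).$$
If $0<\nu_i-\nu_j<1$ for all $i<j$, then as all gaps $u_i-u_{i+1}$ tend to infinity,
$$e^{-\nu\cdot u}\Psi_\nu\to c(\nu)=\prod_{i<j}\frac{\Gamma(\nu_i-\nu_j)}{\Gamma(g+\nu_i-\nu_j)} .$$

**(b) Plancherel theorem** [10]. The map $f\mapsto\int_{\cal W}f\,\Psi_{ik}\,du$ is an isometry from $L^2({\cal W})$ into $L^2(\mathbb R^n)$ with measure $d^nk/[(2\pi)^nn!\,|c(ik)|^2]$.

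**(c) Cauchy identity** [12]. For ${\rm Re}(\nu_i+\nu_j')<0$,
$$\int_{\cal W}\Psi_\nu\Psi_{\nu'}\prod_if_0(u_i)\,du=\Gamma(g)^n\prod_{i,j}\frac{\Gamma(-\nu_i-\nu_j')}{\Gamma(g-\nu_i-\nu_j')} .$$

The ordering of charges is handled by the kernel
$$K_\delta(u,y)=J(u,y)^g\prod_j\sin\pi(\delta+g\mu_j).$$
Although this kernel is singular and depends on the ordering, it is diagonal in the same basis for every $\delta$:
$$\int_{\cal W}K_\delta(u,y)\Psi_{ik}(y)\,dy=\prod_jw_\delta(k_j)\;\Psi_{ik}(u).\tag{2.8}$$
We prove this in the appendix. It extends the Baxter equation for the smooth $\cosh$ kernel [13].

The integrand of (2.2) is $(-1)^nK_{\delta_1}K_{-\delta_2}\,e^{iv\sum(y_j-u_j)}$. By (2.1), each kernel is square integrable in $y$. Assign half the phase to each, and apply (b), (2.8) and $-w_{-\delta}(-k)=w_\delta(k)$. The $y$ integral becomes
$$\frac1{n!}\int\prod_j\frac{dk_j}{2\pi}W(k_j)\;\frac{|\Psi_{ik}(u)|^2}{|c(ik)|^2}.$$
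The $u$ integral against $\prod f_\epsilon(u_i)$ is given by (c). With $k_{ij}=k_i-k_j$, Cauchy's determinant formula puts the result in the form
$$Z_\epsilon=\sum_n\frac{z^n}{n!}\int\prod_j\frac{dk_j}{2\pi}W(k_j)\;\det\Big[\frac1{\epsilon+ik_{ij}}\Big]\prod_{i,j}P_\epsilon(k_{ij}),\tag{2.9}$$
$$P_\epsilon(k)=\frac{\Gamma(1+\epsilon+ik)\,\Gamma(g+ik)}{\Gamma(1+ik)\,\Gamma(g+\epsilon+ik)} .$$
The exchange of integrals is legitimate: $W=O(|k|^{2g-2})$ is integrable, and the factor multiplying $\prod W$ is non-negative and bounded at fixed $\epsilon$.

### 2.4. The integral equation

Integrals like (2.9) occur in gauge theory, where their $\epsilon\to0$ limit is found by a Mayer expansion [14]. We follow that idea and supply the estimates needed here.

The integral representation of $\psi$ gives $\kappa(k)=\int e^{iks}\hat\kappa(s)\,ds$, with
$$\hat\kappa(s)=e^{-g|s|/2}\,\frac{\sinh[(1-g)s/2]}{\sinh(s/2)} .\tag{2.10}$$
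It also gives
$$\ln\big[P_\epsilon(k)P_\epsilon(-k)\big]=\int e^{iks}\hat\kappa(s)\,\frac{1-e^{-\epsilon|s|}}{|s|}\,ds .$$
Hence $P_\epsilon(k)P_\epsilon(-k)=1+\epsilon\kappa_\epsilon(k)$, where $\hat\kappa_\epsilon\to\hat\kappa$ in $L^1$. Also $P_\epsilon(0)\to1$.

Expand the determinant into cycles and the product into bonds $\epsilon\kappa_\epsilon$. Then $\ln Z_\epsilon$ is the sum over connected graphs whose vertices are cycles. A cycle of length $l$ carries the factor $(-1)^{l-1}/l$.

Write each bond as a Fourier integral. This multiplies each $W(k_j)$ by a plane wave; call the result $W_j$. A cycle then contributes
$$I_\epsilon=\int\prod_{j=1}^l\frac{dk_j}{2\pi}\frac{W_j(k_j)}{\epsilon+i(k_j-k_{j+1})}=\int_{t_j>0}\prod_{j=1}^ldt_j\,e^{-\epsilon t_j}\,\hat W_j(t_j-t_{j-1}),$$
with cyclic indices.

By (2.8) at $n=1$, $\hat W$ is a convolution of two functions in $L^1\cap L^2$, so it is bounded and integrable. Each $\hat W_j$ is a translate of it. Therefore
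$$|\epsilon I_\epsilon|\le\|\hat W\|_\infty\|\hat W\|_1^{l-1},\qquad \epsilon I_\epsilon\to\frac1l\int\frac{dk}{2\pi}\prod_jW_j(k).$$
The bound is independent of the plane waves, so the limit passes through the bond integrals.

Each cycle is of order $1/\epsilon$ and each bond of order $\epsilon$. Only trees survive in $\epsilon\ln Z_\epsilon$. Two cycles of lengths $l$ and $l'$ can be joined in $ll'$ ways. Using (2.7), we obtain every coefficient explicitly:
$$b_n=n\sum_{p=1}^n\frac{(-1)^{n-p}}{p!}\sum_{l_1+\dots+l_p=n}\ \sum_{\cal T}\int\prod_{i=1}^p\frac{dk_i}{2\pi}\frac{W(k_i)^{l_i}}{l_i^2}\prod_{(ij)\in{\cal T}}l_il_j\,\kappa(k_i-k_j).\tag{2.11}$$
Here $l_i\ge1$, and ${\cal T}$ runs over the trees on $\{1,\dots,p\}$.

The prefactor $n=\sum l_i$ marks a root. The sum $L(k)$ over rooted trees with root momentum $k$ satisfies
$$L=\sum_{l\ge1}\frac{(-1)^{l-1}}l\,(zW)^l\,e^{l\,\kappa*L}=\ln\big(1+zWe^{\kappa*L}\big),$$
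and $\sum b_nz^n=\int L\,dk/2\pi$. This proves (2.4).

There is also an explicit convergence criterion. Both factors in (2.10) are positive definite, so $\kappa\ge0$, and $\kappa*1=1-g$. Suppose $\sup|zW|\le1/3$. On bounded functions with ${\rm Re}\,L\le\ln\frac32$ we have $|zWe^{\kappa*L}|\le\frac12$. The last equation then maps this convex set to itself with Lipschitz constant at most $1-g$. The iterates are analytic in $z$, so the series converges whenever $\sup|zW|<1/3$.

## 3. Relaxation and decoherence in a field

For the Kondo spin we use (2.3) and restrict ${\cal L}$ to the heights $m=0,\pm1$. The only eigenvalues of ${\cal L}_0$ with real part below $1$ are $0$ and $g\mp iv$. They are simple for $v\ne0$. Analytic perturbation theory gives (1.4), with
$$A_0=1+O(x^2),\qquad A_{\pm1}=-\frac{x^2\cos\pi g}{2\pi^2(g\mp iv)^2}+O(x^4).$$
For $m=0$ we have $zW=D_0$, so (2.4) is (1.3). This part does not need $v\neq0$.

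For $m=\pm1$, measure heights from $m$. Then ${\cal L}=gm^2-ivm+{\cal L}'$, where ${\cal L}'$ has the form (2.5) with
$$\delta_1=g(\tfrac32+m),\qquad \delta_2=g(\tfrac32-m),\qquad v'=v+2igm .$$
The field $v'$ is complex, so (2.11) must be continued.

Whenever ${\rm Re}\,v'\ne0$, zero is a simple isolated eigenvalue of ${\cal L}_0'$. Its perturbative coefficients are therefore analytic in $v'$ in each of these two half-planes. For real $v'$ they equal $-b_n$.

Now move $v'$ vertically from $v$ to $v+2igm$. Deform all the contours in (2.11) together, keeping them equal to one graph over the real axis through $\pm v'/2$. The poles of $W$ lie at $-v'/2\pm i(g/2+j)$ and $v'/2\pm i(g/2+j)$, with $j=0,1,\dots$, so the graph avoids them.

The poles of $\kappa$ are purely imaginary and non-zero. Two points of a graph never differ by such a number. By Cauchy's theorem, the deformed integrals are the analytic continuation of (2.11).

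At the endpoint the shifts cancel inside the sines, and $zW=D_m$. On this contour $\kappa*$ is still a bounded operator, so the series converges for small $a$. This proves (i).

The result keeps its meaning outside the disc of convergence. The pairs $(\sqrt z,E)$ with $E$ an eigenvalue of ${\cal L}$ form a closed set that is locally the zero set of an analytic function. Every analytic continuation of $E_m$ in the coupling is therefore again an exact eigenvalue of ${\cal L}$.

## 4. The repulsive regime

For $g\ge1/2$ the Coulomb integrals diverge at short distances. As in [2], we define the theory by analytic continuation in $g$. Write $\alpha=1-g$ and $\langle k\rangle=1+|k|$.

### 4.1. Absence of poles

The divergence now sits at large $k$, where Stirling's formula gives
$$D_m(k)=-a\,e^{\pm3\pi i\alpha}|k|^{-2\alpha}\big(1+O(1/k)\big),\qquad k\to\pm\infty .\tag{4.1}$$
Let $\ell(D)$ be the small solution of the local equation $\ell=\ln(1+De^{\alpha\ell})$. By Lagrange inversion,
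$$\ell(D)=\sum_{n\ge1}\frac1n\binom{n\alpha-1}{n-1}D^n .$$

Take $g$ in a small complex neighborhood of a point of $(0,1)$, take $a$ small, and fix $0<\eta<{\rm Re}\,\alpha$. The function $\ell=\ell(D_m(k))$ is $O(\langle k\rangle^{-2\,{\rm Re}\,\alpha})$, and its derivative has one more power of decay. Also $\kappa=O(\langle k\rangle^{-2})$. Splitting the convolution at $|k-k'|=\langle k\rangle/2$ gives
$$\kappa*\ell-\alpha\ell=O(\langle k\rangle^{-1-\eta}).$$

Put $L=\ln(1+Y)=\ell+d$. Then
$$d=\ln\big(1+D_me^{\kappa*\ell+\kappa*d}\big)-\ln\big(1+D_me^{\alpha\ell}\big).$$
Convolution with $\kappa$ is bounded in the norm $\sup\langle k\rangle^{1+\eta}|d|$. For small $a$ this equation is a contraction in that norm. Thus $d=O(\langle k\rangle^{-1-\eta})$, and $d$ is analytic in $a$ and $g$.

We close the $k$ integral with an arc of angle $3\pi$:
$$E_m=gm^2-ivm-\frac1{2\pi}\lim_{M\to\infty}\Big[\int_{-M}^ML\,dk+{\cal A}(M)\Big],\tag{4.2}$$
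$${\cal A}(M)=M\int_{-3\pi/2}^{3\pi/2}e^{i\theta}\,\ell\big(-aM^{-2\alpha}e^{-2i\alpha\theta}\big)\,d\theta .$$
For ${\rm Re}\,g<1/2$ the arc term tends to zero, so (4.2) agrees with (1.3).

The arc integrand is an analytic function of $\ln M+i\theta$. It follows that
$${\cal A}'(M)=-\sum_\pm\ell\big(-ae^{\pm3\pi i\alpha}M^{-2\alpha}\big).\tag{4.3}$$
By (4.1) and the bound on $d$, the $M$-derivative of the bracket in (4.2) is $O(M^{-1-\eta})$. The limit is locally uniform, and so is analytic in $a$ and $g$. This proves (ii), and shows that the continued series still has a non-zero radius of convergence.

The cancellation is easy to see term by term. The order-$a^n$ part of ${\cal A}$ is proportional to
$$\frac{\cos3\pi n\alpha}{2n\alpha-1}\,M^{1-2n\alpha}.$$
The denominator vanishes at $g=1-1/2n$, where the free energy of [2] has its pole. Here the numerator vanishes too.

### 4.2. The isotropic point

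Take $m=0$, fix $v$, and set
$$a=\alpha^{-\alpha}e^{-\alpha\Lambda},\qquad \Lambda=2\ln(T/T_K).$$
Since $a\propto T^{-2\alpha}$, this defines a Kondo scale. Write $D_0=-ae^{-\alpha X}$ and $Y=-e^{-\alpha U}$. The integral equation becomes
$$U=\Lambda+X-\bar\kappa*f(U),\qquad f(U)=\ln\frac{1-e^{-\alpha U}}\alpha ,\tag{4.4}$$
where
$$\bar\kappa(k)=2\int_0^1{\rm Re}\,\psi'(1-t\alpha+ik)\,dt,\qquad X(k)=\chi(k+\tfrac v2)+\chi(k-\tfrac v2),$$
$$\chi(k)=\int_0^1\Big[{\rm Re}\,\psi\big(\tfrac{1-t\alpha}2+ik\big)-\tfrac{3\pi i}2\tanh\pi\big(k+\tfrac{3it\alpha}2\big)\Big]dt .$$

These expressions make sense at $\alpha=0$. The following bounds are uniform for $0\le\alpha\le1/6$:

- $\bar\kappa$ is even, $\bar\kappa*1=1$, and $0\le\bar\kappa\le C\langle k\rangle^{-2}$.
- $X=2\ln|k|\mp3\pi i+O(k^{-2})$ as $k\to\pm\infty$, and $X^{(j)}=O(\langle k\rangle^{-j})$ for $j=1,2$.
- For ${\rm Re}\,U\ge1$, $|f|\le C+\ln|U|$, and $|f^{(j)}|\le({\rm Re}\,U)^{-j}$ for $j=1,2$.

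For $\xi$ with large real part and bounded imaginary part, the equation $U_*+f(U_*)=\xi$ has a unique solution with $|U_*-\xi|\le\frac12{\rm Re}\,\xi$. Put $\Theta(\xi)=f(U_*(\xi))$. Its first two derivatives are $O(1/{\rm Re}\,\xi)$.

Let $\Lambda_k=\Lambda+\ln\langle k\rangle$ and $\Theta_k=\Theta(\Lambda+X(k))$. We claim that
$$|\Theta_k-(\bar\kappa*\Theta)_k|\le\frac C{\langle k\rangle\Lambda_k}.$$
For $|k-k'|\le\langle k\rangle/2$, use the evenness of $\bar\kappa$ and $|\partial_k^2\Theta_k|\le C/(\langle k\rangle^2\Lambda_k)$. For the other $k'$, use the decay of $\bar\kappa$ and
$$|\Theta_{k'}-\Theta_k|\le\frac C{\Lambda_k}\Big(1+\Big|\ln\frac{\langle k'\rangle}{\langle k\rangle}\Big|\Big)^2 .$$
Splitting instead at $|k'|=|k|/2$ gives a second estimate,
$$\bar\kappa*\frac1{\langle k\rangle\Lambda_k^2}\le\frac C{\Lambda\,\langle k\rangle\Lambda_k}.$$

With $U=U_*(\Lambda+X)+d$, equation (4.4) reads
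$$d=\Theta-\bar\kappa*\Theta-\bar\kappa*\big[f(U_*+d)-f(U_*)\big].$$
By the two estimates, this is a contraction on a ball in the norm $\sup\langle k\rangle\Lambda_k|d|$ once $\Lambda\ge\Lambda_0$, with $\Lambda_0$ independent of $\alpha$. Consequently
$$f(U)-\Theta_k=O\big(\langle k\rangle^{-1}\Lambda_k^{-2}\big),$$
which is integrable uniformly in $\alpha$.

The same estimates hold for $\Lambda$ near the real half-line, so the solution is analytic there. For $\alpha>0$ and very large $\Lambda$, the function $Y$ is small. By uniqueness it is then the power-series solution.

Finally, $L=\ln\alpha+f(U)$. The constant $\ln\alpha$ cancels between the line and the arc in (4.2). By (4.3) and the integrable bound, the limit $M\to\infty$ is uniform in $\alpha$. Each iterate of the contraction is pointwise continuous in $\alpha$, and so is the solution.

We may therefore let $\alpha\to0$. With $k_\pm=k\pm v/2$, the result is
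$$U(k)=2\ln\frac T{T_K}+\sum_\pm\big[2\psi(\tfrac12-ik_\pm)-\psi(\tfrac12+ik_\pm)\big]-\int\frac{dk'}\pi\,{\rm Re}\,\psi'(1+ik-ik')\,\ln U(k'),\tag{4.5}$$
$$\frac1{T_1}=-T\lim_{M\to\infty}\Big[\int_{-M}^M\ln U\,dk+M\int_{-3\pi/2}^{3\pi/2}e^{i\theta}\ln U_*\Big(2\ln\frac{MT}{T_K}+2i\theta\Big)d\theta\Big],\tag{4.6}$$
where now $U_*(\xi)+\ln U_*(\xi)=\xi$. This proves (iii).

### 4.3. Comparison with known limits

The following checks play no part in the proofs, and the last two are formal.

*First order.* Parseval's formula gives the golden-rule rate [1],
$$E_0=\frac{x^2}{2\pi^2}\,\frac{|\Gamma(g+iv)|^2\cosh\pi v}{\Gamma(2g)}+O(x^4).$$

*Toulouse point.* At $g=1/2$, $w_{3/4}(k)$ is proportional to $\Gamma(\frac14+ik)/\Gamma(\frac34+ik)$. Thus $D_0$ is analytic in the lower half-plane and decays as $1/k$. Convolution with $\kappa$ preserves this analyticity, so every order beyond the first integrates to zero. At first order the line contributes $-\pi a$ to (4.2) and the arc $-3\pi a$. This gives $1/T_1=2\pi\lambda^2/\omega_c$, the free-fermion result.

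*Zero temperature.* For $v\to\infty$, replace $\kappa*L$ by $\alpha L$. The resulting beta integrals, continued in $g$, give
$$\frac1{T_1}=\frac h{\sqrt\pi}\sum_{n\ge1}\frac{\Gamma(ng)\sin^2\pi ng}{n!\,\Gamma(\frac32-n\alpha)}\Big[a\Big(\frac2v\Big)^{2\alpha}\Big]^n .$$
This is equation (8) of [5], including its normalization.

*Weak exchange.* For small $\alpha$ at $v=0$, the terms without $\kappa$ contribute $(4n-2)\alpha^2a^n$ to $E_0$. The $k^{-2}$ tail of $\kappa$ adds $-2(n-1)\alpha^2a^n$. Their sum gives $1/T_1\simeq4\pi T\alpha^2a/(1-a)^2$. This is Korringa's law with the one-loop running coupling, and it tends to $\pi T/\ln^2(T/T_K)$.

## 5. Conclusion

In real time, the choice of $SU(2)_q$ representation enters the Coulomb gas only through two sines in a one-particle weight. The kernel of the integral equation is the same for all representations. This is what allows the all-orders evaluation of [2] to be carried from the free energy to $T_1$, $T_2$ and $\Omega$.

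Some questions remain open. We constructed the solution at sufficiently high temperature; lower temperatures require continuation in $a$, during which zeros of $1+Y$ may cross the contour. Following those zeros should locate the crossover between coherent and incoherent relaxation. For $g\ge1/2$ we adopted the continuation prescription of [2] and did not derive it from a cutoff model. The amplitudes $A_m$ were found only to leading order.

## Appendix A. Eigenvalues of the kernel $K_\delta$

For $n=1$ and $s=y-u$, the kernel is
$$k_\delta(s)=|{\rm sh}\,s|^{-g}\sin\pi\big(\delta+\tfrac g2\,{\rm sgn}\,s\big).$$
The beta integral gives
$$\int_0^\infty e^{\pm iks}({\rm sh}\,s)^{-g}ds=\pi^{-1}\Gamma(1-g)\,G(k)\sin\pi(\tfrac g2\pm ik).$$
Equation (2.8) follows from
$$\sum_\pm\sin\pi(\delta\pm\tfrac g2)\sin\pi(\tfrac g2\pm ik)=\sin\pi g\,\sin\pi(\delta+ik).$$

Now let $n\ge2$. By (2.1) and (a), both sides of (2.8) are analytic in $\nu=ik$ for $|{\rm Re}\,\nu_i|<g/2$. It suffices to take real $\nu_1>\dots>\nu_n$ in this range. Put ${\cal E}=\nu^2-\rho^2$. As in [13], we show that the integral is an eigenfunction of ${\cal H}$ and identify it at infinity.

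**Uniqueness.** Let $f$ be smooth and symmetric, with ${\cal H}f={\cal E}f$ and $|f|\le CF_\nu$. Suppose $f/F_\nu\to0$ as all gaps tend to infinity. We claim $f=0$. We may assume $f$ is real.

In a narrow cone around $\nu$, all gaps grow with $|u|$. For a unit vector $\omega\in\overline{\cal W}$ outside this cone, choose $\nu'=r\omega$ with $\max(0,\nu\cdot\omega)<r<|\nu|$. By (a), $F_{\nu'}/F_\nu\to\infty$ in all directions near $\omega$.

By compactness, some finite sum $S$ of such $F_{\nu'}$ has $S/F_\nu\to\infty$ outside the cone. It also satisfies $({\cal H}-{\cal E})S<0$. For $\epsilon>0$, the function
$$p=(f-\epsilon F_\nu-\epsilon S)/F_\nu$$
is thus negative outside a compact set, and
$$F_\nu{\cal H}p+2\nabla F_\nu\cdot\nabla p>0 .$$
This is impossible at a maximum of $p$. The walls are no exception, since there $\coth\frac{u_i-u_j}2\,(\partial_i-\partial_j)p$ equals $(\partial_i-\partial_j)^2p\le0$. Hence $p\le0$. Let $\epsilon\to0$ and repeat with $-f$.

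**Continuation of $F_\nu$.** Let $\Phi=\prod_{i,j}[2\cosh\frac{u_i-y_j}2]^{-g}$, and consider
$$f(u)=\int_{\cal W}\Phi\,\Delta(y)^{2g}F_\nu(y)\,dy .$$
For ordered $u$ and $y$ we have $\frac g2\sum_{i\ne j}|u_i-y_j|\ge\rho\cdot(u+y)$. With $s_i=y_i-u_i$, the integrand is therefore at most
$$Ce^{(\nu-\rho)\cdot u}\prod_ie^{\nu_is_i-g|s_i|/2}.\tag{A.1}$$
The same bound holds for $|{\rm Im}\,u_i|\le\pi/2$, with $u$ replaced by its real part.

The known kernel identity ${\cal H}_u\Phi={\cal H}_y\Phi$ [13] and integration by parts give ${\cal H}f={\cal E}f$. There are no wall terms, because $\Delta^{2g}$ vanishes on the walls. At infinity, multiply $\Phi$ by a smooth symmetric cutoff; the terms containing its derivatives tend to zero by (A.1).

As the gaps grow, dominated convergence gives
$$f/F_\nu\to\prod_i\int e^{\nu_is}\big(2\cosh\tfrac s2\big)^{-g}ds>0 .$$
By uniqueness, $f$ is a non-zero multiple of $F_\nu$, which is the Baxter equation of [13]. Hence $F_\nu$ is holomorphic for $|{\rm Im}\,u_i|<\pi$, and
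$$|F_\nu(u)|\le CF_\nu({\rm Re}\,u)\qquad\text{for }|{\rm Im}\,u_i|\le\pi/2 .\tag{A.2}$$

**Two contours.** Extend the $y$ integral in (2.8) to $\mathbb R^n$ by symmetry, and expand each sine into exponentials. Each term carries a phase $\exp(i\pi g\sum\eta_j\mu_j)$, with $\eta_j=\pm1$. Counting the charges to the left of $y_j$ gives
$$2\mu_j=\sum_i{\rm sgn}(y_j-u_i)-\sum_{l\ne j}{\rm sgn}(y_j-y_l).\tag{A.3}$$

For $0<\theta\le\pi/2$, put $y_j$ on the line $\mathbb R+i\eta_j\theta$ and define, with principal branches,
$$\Phi_\eta=\prod_{i,j}\big[-i\eta_j\,{\rm sh}(y_j-u_i)\big]^{-g},$$
$$\Delta_\eta=\prod_{j<l,\ \eta_j=\eta_l}|{\rm sh}(y_j-y_l)|^{2g}\prod_{\eta_j=+,\ \eta_l=-}\big[-i\,{\rm sh}(y_j-y_l)\big]^{2g}.$$
By (A.3), as $\theta\to0$,
$$\Phi_\eta\Delta_\eta\to\Delta(u)^{-g}\,J^g\,\Delta(y)^g\,e^{i\pi g\sum\eta_j\mu_j}.$$

Let $M_\eta(u)=\int\Phi_\eta\Delta_\eta F_\nu\,dy$. By (A.2), this integral is holomorphic in a common translation of the variables on either line. It is invariant under real translations, so it does not depend on $\theta$.

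Letting $\theta\to0$ at distinct $u_i$, dominated convergence shows that $\Delta^{-g}K_\delta\Psi_\nu$ is a linear combination of the $M_\eta$. Taking $\theta=\pi/2$ instead shows that each $M_\eta$ is smooth and symmetric on $\mathbb R^n$. By (A.2) its integrand obeys (A.1) after the real parts are ordered, so $|M_\eta|\le CF_\nu$.

The kernel identity continues analytically to $\Phi_\eta$, and on the two lines ${\cal H}_y=\Delta_\eta^{-1}\sum\partial_j\Delta_\eta\partial_j$. The same integration by parts gives ${\cal H}M_\eta={\cal E}M_\eta$.

**The eigenvalue.** Put $y_i=u_i+s_i$ and let all gaps of $u$ grow. Pointwise,
$$e^{-\nu\cdot u}K_\delta(u,y)\Psi_\nu(y)\to c(\nu)\prod_ik_\delta(s_i)\,e^{\nu_is_i}.$$
In the bound (2.1), the identity permutation supplies a fixed integrable majorant. Every other permutation contributes $O(e^{(\sigma\nu-\nu)\cdot u})$ to the integral, which tends to zero. Thus
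$$K_\delta\Psi_\nu/\Psi_\nu\to\prod_iw_\delta(-i\nu_i).$$
The uniqueness statement, applied to $\Delta^{-g}K_\delta\Psi_\nu-\prod_iw_\delta(-i\nu_i)\,F_\nu$, proves (2.8).
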